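\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Ergodicity of Partially Hyperbolic Diffeomorphisms without Horseshoes in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $C^2$ conservative partially hyperbolic diffeomorphism with one-dimensional center, on a closed manifold of any dimension, is shown to be ergodic unless it has a horseshoe or a periodic compact leaf tangent to $E^s\oplus E^u$. In particular, it is ergodic if it has no periodic points, or only subexponentially many. This extends a theorem of Feng and Ures from dimension three to all dimensions. When there are no periodic points, we also prove that accessibility can fail only if the manifold, up to a double cover, fibers over the circle with a fiber carrying an Anosov diffeomorphism, and that $C^{1+\alpha}$ regularity suffices for ergodicity if one of the strong bundles is one-dimensional.
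\end{abstract}

{\bf Keywords}: Partial hyperbolicity, ergodicity, accessibility, laminations.

{\bf MSC}: 37A25; 37C25; 37C40; 37D30; 57R30.

\tableofcontents

\section{Introduction}

Hertz, Hertz and Ures \cite{HHU08b} conjectured that in dimension three a single obstruction accounts for all non-ergodic conservative partially hyperbolic diffeomorphisms: a compact surface tangent to the sum of the stable and unstable bundles. The question makes sense in every dimension, provided the center is one-dimensional. This paper answers it in that generality for diffeomorphisms without horseshoes.

Let $M$ be a closed connected Riemannian manifold. A diffeomorphism $f$ of $M$ is \emph{conservative} if it preserves a smooth volume, and it is then \emph{ergodic} if each invariant measurable set is null or conull. It is \emph{partially hyperbolic} if there is a continuous $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles with
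\[
\|Df\,v^s\|<1<\|Df\,v^u\|\quad\text{and}\quad \|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|
\]
for all $x\in M$ and all unit vectors $v^*\in E^*_x$. It is \emph{accessible} if any two points are joined by a path made of finitely many arcs of stable and unstable leaves.

The program of Pugh and Shub derives ergodicity from accessibility by an extension of Hopf's argument. For one-dimensional center it was completed in \cite{HHU08a,BW10}: accessibility implies ergodicity, and it holds on an open and dense set of conservative systems. What remains is to describe the exceptions. The following statement is the Strong Ergodicity Conjecture of \cite{HHU08b}, in the form given in \cite{Ham17}, with the restriction to 3-manifolds removed.

\begin{conj}\label{conj}
A non-ergodic $C^2$ conservative partially hyperbolic diffeomorphism with $\dim E^c=1$ has a periodic compact leaf tangent to $E^s\oplus E^u$.
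\end{conj}

In dimension three, the case of virtually solvable fundamental group was settled in \cite{HHU08b,HU14,Ham17,GS20}. Feng and Ures \cite{FU24}, building on \cite{HHU20}, proved that $C^2$ conservative partially hyperbolic diffeomorphisms of 3-manifolds without periodic points are ergodic. Fenley and Potrie \cite{FP24,FP25} then completed the proof of the three-dimensional conjecture. Using their work, Feng \cite{Fen25} showed that transitivity implies ergodicity on 3-manifolds, and lowered the regularity in \cite{FU24} to $C^{1+\alpha}$. These results rest on the theory of foliations of 3-manifolds. In higher dimensions, results are available for systems modeled on algebraic ones, notably Hammerlindl's AB-systems \cite{Ham17,Fen25} and certain diffeomorphisms of tori \cite{HU14}.

Our main result assumes nothing about the manifold, the homotopy class, or the integrability of $E^c$. We say that $f$ \emph{has a horseshoe} if some hyperbolic periodic orbit has a transverse homoclinic point.

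\begin{thm}\label{main}
Let $f$ be a $C^2$ conservative partially hyperbolic diffeomorphism with $\dim E^c=1$ on a closed manifold of any dimension. If $f$ has no horseshoe, then either $f$ is ergodic, or it has a periodic compact leaf tangent to $E^s\oplus E^u$.
\end{thm}

An iterate of $f$ is Anosov on such a leaf. Anosov diffeomorphisms and horseshoes both have exponentially many periodic points. Hence the theorem of Feng and Ures holds in all dimensions, under a weaker hypothesis.

\begin{cor}\label{ergodic}
Let $f$ be a $C^2$ conservative partially hyperbolic diffeomorphism with $\dim E^c=1$ on a closed manifold of any dimension. If $f$ has no periodic points, or more generally if $\#\Fix(f^n)\le e^{o(n)}$, then $f$ is ergodic.
\end{cor}

Let $A$ be a hyperbolic automorphism of $\mathbb T^2$ and $R$ an irrational rotation. The map $A\times\mathrm{id}$ on $\mathbb T^3$ shows that the second alternative in Theorem \ref{main} is needed. The map $A\times R\times\mathrm{id}$ on $\mathbb T^4$ shows that Corollary \ref{ergodic} fails when $\dim E^c=2$.

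We turn to accessibility. By \cite{FU24}, a partially hyperbolic diffeomorphism of a 3-manifold with no periodic points and $NW(f)=M$ is accessible unless $\pi_1(M)$ is virtually solvable. The sequel \cite{FU25} removes the non-wandering hypothesis. For one-dimensional center in any dimension, it also describes the accessibility classes and proves that $E^c$ is uniquely integrable when accessibility fails. We obtain a topological obstruction in all dimensions.

\begin{thm}\label{accessible}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold $M$ with $\dim E^c=1$, no periodic points and $NW(f)=M$. If $f$ is not accessible, then $M$ or a double cover of $M$ fibers over the circle, and the fiber carries an Anosov diffeomorphism with stable and unstable dimensions $\dim E^s$ and $\dim E^u$.
\end{thm}

If $E^s$ or $E^u$ is one-dimensional, the fiber is a torus by the Franks--Newhouse theorem \cite{Fra70,New70}, and so $\pi_1(M)$ is virtually solvable. This recovers the accessibility theorem of \cite{FU24} and extends it to dimension four. The same construction lets us lower the regularity.

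\begin{thm}\label{holder}
Let $f$ be a $C^{1+\alpha}$ conservative partially hyperbolic diffeomorphism with $\dim E^c=1$ and no periodic points. If $\dim E^s=1$ or $\dim E^u=1$, in particular if $\dim M\le4$, then $f$ is ergodic. In general, $f$ is ergodic unless there is an Anosov diffeomorphism of a closed manifold $\Sigma$, with stable and unstable dimensions $\dim E^s$ and $\dim E^u$, that fixes a non-zero class in $H^1(\Sigma;\R)$.
\end{thm}

Two statements remain unproved. We do not settle Conjecture \ref{conj} for diffeomorphisms with horseshoes. We also do not exclude the last alternative of Theorem \ref{holder}. An Anosov diffeomorphism of that kind could not be conjugate to an infranilmanifold automorphism, and to our knowledge its existence is an open question, going back to \cite{Hir71,Pla72}.

Here is the strategy. A non-accessible diffeomorphism preserves a codimension-one lamination tangent to $E^s\oplus E^u$, and pseudo-orbits that jump along its leaves can be shadowed (Section \ref{sec:geom}). Take a minimal invariant sublamination $\Lambda$. In Section \ref{sec:min} we use the entropy formula to show that the forward iterates of any unstable disc in $\Lambda$ are dense in $\Lambda$. A transverse arc that is contracted by $f$ can therefore be brought back inside itself. In Section \ref{sec:zero} we use this to run the arguments of Schwartz \cite{Sch63} and Sacksteder \cite{Sac65} along forward pseudo-orbits. The distortion estimates then require $f$, and not the holonomy, to be $C^2$. It follows that $\Lambda=M$ and that the center is topologically neutral, so that $f$ commutes with a flow along the center by a theorem of Bonatti and Zhang \cite{BZ20}. In Section \ref{sec:flow} we find a closed orbit of this flow on which an iterate of $f$ is an irrational rotation. As in \cite{HHU20}, the theorem of Herman and Katok then gives ergodicity.

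Theorem \ref{accessible} is proved in Section \ref{sec:acc}, and Theorems \ref{main} and \ref{holder} in Section \ref{sec:erg}.

\section{Preliminaries}

From now on $f$ is partially hyperbolic with $\dim E^c=1$. We assume that $E^c$ is oriented and that $f$ preserves the orientation. This is achieved by passing to $f^2$ or to a double cover. The hypotheses of our theorems are inherited by the new map, and its ergodicity, its accessibility and its periodic compact leaves descend to $f$.

\subsection{Partial hyperbolicity}

Write $E^{su}=E^s\oplus E^u$, and fix $\lambda<1$ bounding $\|Df|E^s\|$ and $\|Df^{-1}|E^u\|$. For $*=s,u$, let $W^*$ be the foliation tangent to $E^*$, let $d^*$ be the distance in its leaves, and let $W^*_\eps(x)$ be the closed $\eps$-ball for $d^*$. Unions of leaves of $W^*$ are called \emph{$*$-saturated}, and sets with both properties are \emph{$su$-saturated}. The closure, interior and boundary of a saturated set are saturated. The smallest $su$-saturated set containing a point is its \emph{accessibility class}. Let $\Gamma$ be the union of the classes that are not open.

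\begin{prop}[\cite{HHU08a}]
The set $\Gamma$ is compact and invariant, and it is empty if and only if $f$ is accessible. The accessibility classes in $\Gamma$ form a lamination by $C^1$ hypersurfaces tangent to $E^{su}$.
\end{prop}

\begin{prop}[{\cite[Lemma 3.1]{HHU07}}]\label{integrable}
If $NW(f)=M$ and $f$ has no periodic points, then $\Gamma=\emptyset$ or $\Gamma=M$.
\end{prop}

The word \emph{leaf}, used alone, refers to this lamination. For $x\in\Gamma$, let $L_\eps(x)$ be the closed $\eps$-ball about $x$ in its leaf. The foliations $W^s$ and $W^u$ are uniformly transverse inside leaves, which gives a \emph{local product structure}: there is $\kappa\ge1$ such that, for small $\eps$ and $y\in L_\eps(x)$, the set $W^u_{\kappa\eps}(x)\cap W^s_{\kappa\eps}(y)$ is a single point, depending continuously on $(x,y)$. As for Anosov diffeomorphisms, it follows that for small $\eps$
\begin{equation}\label{expansive}
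f^n(y)\in L_\eps(f^n(x))\ \text{ for all large } n\quad\Longrightarrow\quad y\in W^s(x).
\end{equation}

\subsection{Invariant measures}

The \emph{center exponent} of an ergodic measure $\mu$ is $\int\log\|Df|E^c\|\,d\mu$. A \emph{$u$-Gibbs state} is an invariant probability whose conditional measures along $W^u$ are absolutely continuous.

\begin{thm}\label{measures}
Let $f$ be $C^2$.
\begin{enumerate}[(1)]
\item {\rm(\cite{PS82}, \cite[Section 11.2]{BDV05})} Every non-empty compact invariant $u$-saturated set carries an ergodic $u$-Gibbs state. The support of a $u$-Gibbs state is $u$-saturated.
\item {\rm(\cite[Theorem A]{LY85})} An ergodic measure has absolutely continuous conditional measures on its Pesin unstable manifolds if and only if its entropy is the sum of its positive Lyapunov exponents.
\item {\rm(\cite{Kat80})} If some non-atomic ergodic measure has no zero Lyapunov exponent, then $f$ has a horseshoe.
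\end{enumerate}
\end{thm}

The next result is the form of Hopf's argument proved in \cite{BW10}; see also \cite{HHU08a}. In class $C^{1+\alpha}$ it uses the regularity of holonomies established in \cite{Bro22}. The bunching conditions in these papers hold because $\dim E^c=1$.

\begin{thm}\label{hopf}
Let $f$ be $C^{1+\alpha}$ and conservative, and let $A$ be an invariant measurable set. Then the set $A^*$ of Lebesgue density points of $A$ is $su$-saturated. In particular, if $f$ is accessible, then it is ergodic.
\end{thm}

\subsection{Dynamics along the center}

A compact invariant set $\Lambda$ \emph{has zero center exponents} if every ergodic measure on $\Lambda$ has center exponent zero. Equivalently,
\begin{equation}\label{subexp}
\tfrac1n\log\|Df^n|E^c_x\|\longrightarrow0\quad\text{uniformly for } x\in\Lambda .
\end{equation}
The strong bundles then dominate every power of the center derivative over $\Lambda$. So the plaque family theorem and the smoothness theorem for normally hyperbolic manifolds \cite[Theorems 5.5 and 4.1]{HPS77} apply in class $C^2$, and give the following. The arcs in (1) are the intersections of center-stable and center-unstable plaques.

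\begin{thm}\label{plaques}
Let $f$ be $C^2$ and let $\Lambda$ have zero center exponents.
\begin{enumerate}[(1)]
\item There are $\eta_0>\eta_1>0$ and unit speed arcs $\gamma_x:[-\eta_0,\eta_0]\to M$, $x\in\Lambda$, uniformly bounded in $C^2$, such that $\gamma_x(0)=x$, the vector $\gamma_x'(0)$ is positive in $E^c_x$, and $f(\gamma_x[-\eta_1,\eta_1])\subset\gamma_{f(x)}[-\eta_0,\eta_0]$.
\item Every periodic circle in $\Lambda$ tangent to $E^c$ is a $C^2$ submanifold.
\end{enumerate}
\end{thm}

A \emph{center arc} is a $C^1$ immersed arc tangent to $E^c$. The center is \emph{topologically neutral} if for each $\eps>0$ there is $\delta>0$ such that all forward and backward iterates of a center arc of length at most $\delta$ have length at most $\eps$.

\begin{thm}[{\cite[Theorem B]{BZ20}}]\label{BZ}
If $f$ is $C^1$, transitive, and has topologically neutral center, then $E^c$ is tangent to a foliation whose leaves are the orbits of a continuous flow $\psi_t$ commuting with $f$.
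\end{thm}

\begin{thm}[{Herman, Katok; \cite{Her79}, \cite[Section 12.7]{KH95}}]\label{herman}
A $C^2$ circle diffeomorphism with irrational rotation number is ergodic for Lebesgue measure.
\end{thm}

\section{Geometry of the $su$-Lamination}\label{sec:geom}

\subsection{Local leaves and holonomy}

Fix $\vartheta>0$ such that the angle between $E^c$ and $E^{su}$ exceeds $2\vartheta$. Fix a smooth unit vector field $X$ within angle $\vartheta$ of the positive direction of $E^c$, and denote its flow by $X_t$. Choose $r>0$ so small that, in local coordinates, $E^{su}$ oscillates by much less than $\vartheta$ on balls of radius $100r$. The discs $L_{10r}(x)$ are then almost flat graphs, on which the leaf distance is at most $3/2$ times the distance $d$ of $M$. Over a common ball, two nearby such graphs either agree or lie one above the other, where ``above'' refers to the direction of $X$.

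We call $L(x)=L_r(x)$ the \emph{local leaf} of $x\in\Gamma$. A \emph{transversal} is a $C^1$ arc of length at most $r$ whose angle with $E^{su}$ is everywhere at least $\vartheta$. It meets each local leaf at most once. For $x,y\in\Gamma$ with $d(x,y)\le r/10$, put
\[
\Delta(x,y)=\operatorname{dist}(x,L(y)).
\]
This number does not change when $y$ is replaced by another point of $L(y)$ within $r/10$ of $x$. It is comparable to the length of any transversal joining $x$ to $L(y)$.

There is $c>0$ with the following property. If $\tau$ is a transversal of length $2\eta$ with midpoint $x\in\Gamma$, and $y\in\Gamma$ satisfies $d(x,y)\le c\eta$, then $L(y)$ meets $\tau$ at a point $\pi_\tau(y)$. The map $\pi_\tau$ is continuous, and it moves $y$ by a leaf distance $O(d(x,y))$.

For $C^2$ diffeomorphisms, Hammerlindl \cite{Ham17} proved that the lamination is $C^1$. We need only a Lipschitz bound, which has a short proof in class $C^{1+\alpha}$.

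\begin{lem}\label{lipschitz}
If $f$ is $C^{1+\alpha}$, then after decreasing $c$ the maps $\pi_\tau$ are Lipschitz with a uniform constant.
\end{lem}

\begin{proof}
Let $\theta\in(0,\alpha]$ be a H\"older exponent of the invariant bundles, and let $\nu(x)$ be the norm of the map induced by $Df$ on $T_xM/E^{su}_x$. The function $\nu$ is $\theta$-H\"older, and $\prod_{i<n}\nu(f^i(x))$ is uniformly comparable to $\|Df^n|E^c_x\|$. The leaves are uniformly $C^{1+\theta}$. Expanding $f$ at the point of $L(y)$ nearest to $x$, we get, for $d(x,y)$ small,
\begin{equation}\label{onestep}
\Delta(f(x),f(y))=\nu(x)\,\Delta(x,y)\,\bigl(1+O(\Delta(x,y)^\theta)\bigr).
\end{equation}

We claim that $\Delta(x',y)=O(\Delta(x,y))$ whenever $x'\in L(x)$ and both $x'$ and $y$ are close enough to $x$. By the local product structure and the symmetry between $f$ and $f^{-1}$, we may assume that $x'$ is in the local stable leaf of $x$. We may also assume that both distances are positive, since they vanish together.

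Put $x_j=f^j(x)$, $x'_j=f^j(x')$ and $s_j=d^s(x_j,x'_j)\le\lambda^js_0$. Let $y_0$ be a point of $L(y)$ nearest to $x$, and $y_{j+1}$ a point of $L(f(y_j))$ nearest to $x_{j+1}$. Write $\Delta_j=\Delta(x_j,y_j)$ and $\Delta'_j=\Delta(x'_j,y_j)$, so that $\Delta'_j\le\Delta_j+s_j$. Stop at the first $n$ with $\Delta_n\ge s_n$. For $j<n$, both $\Delta_j$ and $\Delta'_j$ are at most $2\lambda^js_0$. So the construction makes sense up to time $n$, and the errors in \eqref{onestep} have bounded sum. Hence for $j\le n$ both $\Delta_j/\Delta_0$ and $\Delta'_j/\Delta'_0$ are uniformly comparable to $\|Df^j|E^c_x\|$. By domination, $s_j/\|Df^j|E^c_x\|\to0$, so $n$ is finite. Since $\Delta'_n\le2\Delta_n$, the claim follows.

For $a,b$ in the domain of $\pi_\tau$ we now have
\[
d(\pi_\tau(a),\pi_\tau(b))=O(\Delta(\pi_\tau(a),b))=O(\Delta(a,b))=O(d(a,b)).\qedhere
\]
\end{proof}

\subsection{Chains and return maps}

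A \emph{$\delta$-chain} is a sequence $(x_j)_{j\ge0}$ in $\Gamma$ with $x_{j+1}\in L_\delta(f(x_j))$ for all $j$.

\begin{lem}\label{shadow}
There is $\delta_0>0$ such that, for every $\delta$-chain $(x_j)$ with $\delta\le\delta_0$, some $x\in\Gamma$ satisfies $f^j(x)\in L_{O(\delta)}(x_j)$ for all $j\ge0$. If the chain is periodic, then $f$ has a periodic point.
\end{lem}

\begin{proof}
We follow Bowen's proof of the shadowing lemma \cite{Bow75}. Fix $N$ with $2\kappa\lambda^N\le1$, and put $F=f^N$ and $z_k=x_{kN}$. Then $z_{k+1}\in L_{\delta'}(F(z_k))$ with $\delta'=O(\delta)$. Set $w_0=z_0$. If $w_k\in W^s_{2\kappa\delta'}(z_k)$, then $z_{k+1}\in L_{2\delta'}(F(w_k))$, and we define
\[
\{w_{k+1}\}=W^u_{2\kappa\delta'}(F(w_k))\cap W^s_{2\kappa\delta'}(z_{k+1}).
\]
The points $F^{-k}(w_k)$ converge in $W^u(z_0)$ to a point $x$ with $d^u(F^k(x),w_k)\le2\kappa\delta'$ for all $k$. This point shadows the chain. If the chain has period $q$, then $f^q(x)\in W^s(x)$ by \eqref{expansive}. So $f^{kq}(x)$ converges to a fixed point of $f^q$.
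\end{proof}

\begin{defn}
An \emph{$su$-set} is a non-empty compact invariant $su$-saturated subset of $\Gamma$. It is \emph{minimal} if it contains no smaller $su$-set. It is \emph{$u$-minimal} if it contains no smaller non-empty compact invariant $u$-saturated set, and \emph{$s$-minimal} if it is $u$-minimal for $f^{-1}$.
\end{defn}

If $\Lambda$ is $u$-minimal, then
\begin{equation}\label{dense}
\bigcup_{m\ge1}f^m(W^u_\eps(z))\ \text{ is dense in $\Lambda$ for all $z\in\Lambda$ and $\eps>0$.}
\end{equation}
Indeed, the closure of this union contains $W^u(y)$ for every $y\in\omega(z)$. In particular, $f|\Lambda$ is transitive.

\begin{lem}\label{return}
Let $\Lambda$ be $u$-minimal and let $\delta>0$. Let $J_k$ be transversals of a fixed length with midpoints in $\Lambda$. Suppose that, for some $n_k\ge1$, the arcs $f^{n_k}(J_k)$ are transversals whose lengths tend to zero. Then there are a transversal $\tau$ and an integer $m\ge1$ such that, for infinitely many $k$,
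\[
T_k=\pi_{J_k}\circ f^m\circ\pi_\tau\circ f^{n_k}
\]
is a continuous injection of $J_k\cap\Lambda$ into $\operatorname{int}(J_k)\cap\Lambda$, in which both projections move points by leaf distance at most $\delta$.
\end{lem}

\begin{proof}
Passing to a subsequence, let the midpoints of $J_k$ converge to $x\in\Lambda$, and let $f^{n_k}(J_k)$ converge to $z\in\Lambda$. Take $\eps$ much smaller than $\delta$ and than $c$ times the length of $J_k$. By \eqref{dense} there are $z'\in W^u_\eps(z)$ and $m\ge1$ with $d(f^m(z'),x)<\eps$. Let $\tau$ be the orbit arc of $X$ of length $r$ centered at $z'$. Then $\pi_\tau(z)=z'$. By continuity, for large $k$ the map $T_k$ is defined, its projections move points by $O(\eps)$, and its image lies within $O(\eps)$ of the midpoint of $J_k$.

The map $\pi_\tau$ is injective on the transversal $f^{n_k}(J_k)$. Let $a,b\in\tau\cap\Lambda$ be very close to $z'$, and suppose that $f^m(a)$ and $f^m(b)$ have the same projection to $J_k$. Then these two points are very close within one leaf. As $m$ is fixed, $b\in L(a)$, and so $a=b$. Thus $T_k$ is injective for large $k$.
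\end{proof}

We call $T=T_k$ a \emph{return map}. Given $y\in J_k\cap\Lambda$, put $\bar y=\pi_\tau(f^{n_k}(y))$. The \emph{chain of $y$} is the $\delta$-chain that begins with
\[
y,\ f(y),\ \dots,\ f^{n_k-1}(y),\ \bar y,\ f(\bar y),\ \dots,\ f^{m-1}(\bar y)
\]
and continues in the same way from $T(y)$, from $T^2(y)$, and so on.

\begin{cor}\label{nonneutral}
Suppose that $\Gamma=M$ is $u$-minimal and $s$-minimal, and that the center is not topologically neutral. Then one of $f$ and $f^{-1}$ has, for every $\delta>0$, a return map $T:J\to\operatorname{int}(J)$ on a center arc $J$.
\end{cor}

\begin{proof}
There are $\eps\in(0,r)$, center arcs $I_k$ whose lengths tend to zero, and integers $n_k$ such that $f^{-n_k}(I_k)$ is longer than $\eps$. Passing to a subsequence and possibly inverting $f$, we have $n_k\ge1$. Apply Lemma \ref{return} to subarcs $J_k\subset f^{-n_k}(I_k)$ of length $\eps$.
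\end{proof}

\section{Minimality of the Strong Foliations}\label{sec:min}

\subsection{The case without periodic points}

The next proposition is used only for Theorems \ref{accessible} and \ref{holder}. Related recurrence arguments appear in \cite{HHU07}.

\begin{prop}\label{aperiodic}
Let $f$ be $C^1$ and not accessible, with no periodic points and $NW(f)=M$. Then $\Gamma=M$, the map $f$ is transitive, and the center is topologically neutral.
\end{prop}

\begin{proof}
By Proposition \ref{integrable}, $\Gamma=M$. We show that $M$ is $u$-minimal. Suppose that $K\ne M$ is non-empty, compact, invariant and $u$-saturated. Replacing $K$ by its boundary, we may assume that it is nowhere dense. For a small $\eps$, let
\[
R=\bigcup_{x\in K}W^s_\eps(x).
\]
This set is compact and $f(R)\subset R$. Its forward recurrent points lie in $K$. Since $NW(f)=M$, the points that are recurrent in both directions are dense. Hence $R$ is nowhere dense.

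There is $\delta\in(0,\delta_0)$ such that $L_\delta(y)\subset R$ for all $y\in f(R)$. Indeed, $y\in W^s_{\lambda\eps}(x)$ for some $x\in K$. If $y'\in L_\delta(y)$, the local stable leaf of $y'$ meets the local unstable leaf of $x$ at a point $x'\in K$. By uniform continuity, $d^s(x',y')\le\eps$ when $\delta$ is small.

Take a compact foliation box around a point of $K$ whose plaques have leaf diameter less than $\delta$. Let $\phi$ be its transverse coordinate, increasing in the positive direction, and let $Z$ be the compact set of values of $\phi$ on $f(R)$. Then $\phi^{-1}(Z)\subset R$, so $Z$ is nowhere dense. Hence there is an interval $(a,b)$ disjoint from $Z$, with $a\in Z$ interior to the range of $\phi$. Put $P=\phi^{-1}(a)$ and $S=\phi^{-1}(a,b)$. Since $P\subset R$ and $S\cap f(R)=\emptyset$,
\begin{equation}\label{barrier}
f^{-n}(S)\cap P=\emptyset\quad\text{for all } n\ge1.
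\end{equation}

Choose a non-empty open set $U\subset S$ so close to an interior point of the plaque $P$ that every center curve descending from $U$ stays in $S$ until it hits $P$. Consider the successive backward returns to $U$ of a recurrent point of $U$. They accumulate on the initial point, so $\phi$ is not strictly increasing along them. Thus there are $w\in U$ and $n\ge1$ with $f^{-n}(w)\in U$ and $\phi(f^{-n}(w))\le\phi(w)$.

Let $I$ be a center arc descending from $w$ to a point $w'\in P$. By \eqref{barrier} and the choice of $U$, the arc $f^{-n}(I)$ lies in $S\cup P$. The function $\phi\circ f^{-n}-\phi$ is non-positive at $w$ and non-negative at $w'$, so it vanishes at some $y\in I$. Then $y$ and $f^{-n}(y)$ lie in one plaque. This gives a periodic $\delta$-chain, and Lemma \ref{shadow} gives a periodic point, a contradiction.

So $M$ is $u$-minimal, and by symmetry $s$-minimal. In particular $f$ is transitive. If the center were not topologically neutral, the return map of Corollary \ref{nonneutral} would have a fixed point. Its chain would be periodic, which is again impossible.
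\end{proof}

\subsection{The case without horseshoes}

\begin{lem}\label{perfect}
Let $\Lambda$ be a minimal $su$-set containing no periodic compact leaf. Then every $x\in\Lambda$ is accumulated by $\Lambda\setminus L(x)$. Consequently, every transversal centered at $x$ contains infinitely many points of $\Lambda$.
\end{lem}

\begin{proof}
The points with this property form a compact invariant $su$-saturated set, which is either $\Lambda$ or empty. If it is empty, then $\Lambda$ is a compact hypersurface, and its finitely many components are periodic compact leaves.
\end{proof}

The next lemma rests on the familiar fact that, for a conservative map, the entropy formula is symmetric under reversal of time.

\begin{lem}\label{gibbs}
Let $f$ be $C^2$ and conservative, and let $\Lambda$ be a minimal $su$-set. If every non-atomic ergodic measure on $\Lambda$ has center exponent zero, then $\Lambda$ is $u$-minimal and $s$-minimal.
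\end{lem}

\begin{proof}
Let $K\subset\Lambda$ be non-empty, compact, invariant and $u$-saturated, and let $\mu$ be an ergodic $u$-Gibbs state on $K$. It is non-atomic, so its center exponent is zero. Its Pesin stable and unstable manifolds are therefore leaves of $W^s$ and $W^u$. By Theorem \ref{measures}(2), $h_\mu(f)$ is the sum of the exponents along $E^u$. Since $f$ preserves a volume, the sum of all exponents of $\mu$ is zero. Hence $h_\mu(f^{-1})=h_\mu(f)$ is also the sum of the positive exponents of $f^{-1}$. By Theorem \ref{measures}(2) again, $\mu$ is a $u$-Gibbs state of $f^{-1}$. Its support is thus $su$-saturated, and so $K=\Lambda$. The same argument applies to $f^{-1}$.
\end{proof}

\begin{prop}\label{zero}
Let $f$ be $C^2$ and conservative, with no horseshoe. Then every minimal $su$-set $\Lambda$ containing no periodic compact leaf has zero center exponents.
\end{prop}

\begin{proof}
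By Theorem \ref{measures}(3), non-atomic ergodic measures have center exponent zero. So Lemma \ref{gibbs} applies. It remains to exclude a hyperbolic periodic point $p\in\Lambda$. Inverting $f$ if necessary, suppose that its center exponent is negative. Its local stable manifold $D$ is then tangent at $p$ to $E^s\oplus E^c$.

By \eqref{dense} and Lemma \ref{perfect}, the unstable manifold of the orbit of $p$ contains points $y\notin L(p)$ arbitrarily close to $p$. The local unstable leaf of such a point crosses $D$ transversely at a point $q$ near $p$, and $q\ne p$ because $y\notin L(p)$. Thus $q$ is a transverse homoclinic point, a contradiction.
\end{proof}

\section{Vanishing Center Exponents}\label{sec:zero}

In this section $f$ is $C^2$ and conservative, and $\Lambda$ is a minimal $su$-set that has zero center exponents and contains no periodic compact leaf. These hypotheses are symmetric in $f$ and $f^{-1}$. By Lemma \ref{gibbs}, $\Lambda$ is $u$-minimal and $s$-minimal.

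Take the arcs $\gamma_x$ of Theorem \ref{plaques}. After decreasing $\eta_0$ and $\eta_1$, they are transversals. Define $h_x$ on $[-\eta_1,\eta_1]$ by $f\circ\gamma_x=\gamma_{f(x)}\circ h_x$. Then $h_x(0)=0$, $h_x'(0)=\|Df|E^c_x\|$, and for some $b>0$ independent of $x$,
\begin{equation}\label{distortion}
e^{-b|u|}\le h_x'(u)/h_x'(0)\le e^{b|u|}.
\end{equation}
Fix $\delta\le\delta_0$ so small that the leaf distances of size $O(\delta)$ occurring below are less than $c\eta_0/2$.

\subsection{Summable pairs}

A \emph{summable pair} consists of two $\delta$-chains $(x_j)$ and $(y_j)$ in $\Lambda$ such that $\sum_jd(x_j,y_j)<\infty$ and $x_j\notin L(y_j)$ for infinitely many $j$.

\begin{lem}\label{derivative}
For every summable pair there are $x\in\Lambda$ and $C>0$ such that $\|Df^j|E^c_x\|\le C\,d(x_j,y_j)$ for all large $j$.
\end{lem}

\begin{proof}
Let $x$ shadow $(x_j)$ as in Lemma \ref{shadow}. Then $x\in\Lambda$. Put $p_j=f^j(x)$, and let $\pi_j$ be the projection onto the transversal $\gamma_{p_j}$. We have $\pi_j(x_j)=p_j$. By Lemma \ref{lipschitz}, for large $j$,
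\[
\pi_j(y_j)=\gamma_{p_j}(u_j)\quad\text{with}\quad|u_j|=O(d(x_j,y_j)).
\]
For large $j$, the point $f(\pi_j(y_j))$ lies on $\gamma_{p_{j+1}}$ and is at leaf distance $O(\delta)$ from $y_{j+1}$. So it equals $\pi_{j+1}(y_{j+1})$, that is, $u_{j+1}=h_{p_j}(u_j)$.

Choose a large $i$ with $x_i\notin L(y_i)$. Then $u_i\ne0$, and \eqref{distortion} gives, for $j>i$,
\[
|u_j|\ge|u_i|\,\exp\Bigl(-b\sum_{k\ge i}|u_k|\Bigr)\,\|Df^{j-i}|E^c_{p_i}\|.
\]
The sum is finite, and the lemma follows.
\end{proof}

\begin{prop}\label{nopair}
There is no summable pair.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{derivative} gives $x\in\Lambda$ such that the numbers $a_n=\|Df^n|E^c_x\|$, $n\ge0$, have a finite sum $S$. We first use Schwartz's estimate to obtain contraction on both sides of $x$. Choose $\eta>0$ with $2\eta S\le\min\{\eta_1,b^{-1}\log2\}$, and put $H_n=h_{f^{n-1}(x)}\circ\dots\circ h_x$. Then $H_n$ is defined on $[-\eta,\eta]$ and satisfies $H_n'\le2a_n$ there. Indeed, if this holds for all $i<n$, then $|H_i(u)|\le2\eta a_i\le\eta_1$, and \eqref{distortion} gives
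\[
H_n'(u)\le a_n\exp\Bigl(b\sum_{i<n}|H_i(u)|\Bigr)\le2a_n .
\]

Apply Lemma \ref{return} with $n_k=k$ and $J_k=J=\gamma_x[-\eta,\eta]$. As $m$ and $\tau$ do not depend on $k$, Lemma \ref{lipschitz} shows that the Lipschitz constant of $T_k$ is at most a constant times $a_k$. So there is a return map $T$ with Lipschitz constant less than $1/2$.

By Lemma \ref{perfect}, there are distinct points $y,y'\in J\cap\Lambda$. Their chains approach each other exponentially fast. For each $i$, the points $T^i(y)$ and $T^i(y')$ are distinct and lie on $J$, so they are not on one local leaf. The two chains therefore form a summable pair. By Lemma \ref{derivative}, the center derivative decays exponentially at some point of $\Lambda$. This contradicts \eqref{subexp}.
\end{proof}

\subsection{Absence of gaps}

We now exhibit a summable pair whenever $\Lambda$ has gaps, or the center fails to be neutral. As in Sacksteder's theorem, summability in the first case comes from a path that never visits a gap twice.

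\begin{prop}\label{nogaps}
$\Lambda=M$.
\end{prop}

\begin{proof}
Suppose not. Then $\partial\Lambda$ is an $su$-set, so $\Lambda=\partial\Lambda$ is nowhere dense. It contains no transversal, since the local leaves through a transversal would fill an open set. For $x\in\Lambda$, put
\[
\ell(x)=\inf\bigl(\{t>0:X_t(x)\in\Lambda\}\cup\{r\}\bigr),
\]
and call $\{X_t(x):0<t<\ell(x)\}$ the \emph{gap} of $x$. The set $B=\{\ell>0\}$ is non-empty. It consists of the points whose local leaf is not accumulated from above by local leaves of $\Lambda$, so it is invariant and $su$-saturated.

Let $\delta_1=\delta/(2+2\|Df\|)$. Choose orbit arcs $\tau_1,\dots,\tau_N$ of $X$, of length $r$, such that each point of $\Lambda$ is within leaf distance $\delta_1$ of one of them. Let $V=B\cap\bigcup_i\tau_i$. The gaps of the points of $V\cap\tau_i$ are disjoint, so
\begin{equation}\label{gapsum}
\sum_{v\in V}\ell(v)\le2Nr.
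\end{equation}
Make $V$ a directed graph, with an arrow $v\to w$ when $w\in L_{\delta/2}(f(v))$. At most $N$ arrows leave each vertex.

Fix $v_0\in V$, let $V_0$ be the set of vertices that can be reached from $v_0$, including $v_0$, and put $Y=\bigcup_{v\in V_0}L_{\delta_1}(v)$. If $y\in L_{\delta_1}(v)$, then $f(y)\in L_{\delta_1}(w)$ for some $w\in V$, and $v\to w$ by the choice of $\delta_1$. Thus $f(Y)\subset Y$. Since $Y$ contains $W^u_{\delta_1}(v_0)$, it is dense in $\Lambda$ by \eqref{dense}. If $V_0$ were finite, then $\Lambda=Y$ would meet each transversal in a finite set, contrary to Lemma \ref{perfect}. So $V_0$ is infinite. By K\"onig's lemma, there is an infinite path $v_0\to v_1\to\cdots$ with distinct vertices. By \eqref{gapsum}, $\sum_j\ell(v_j)<\infty$.

For large $j$, the point $y_j=X_{\ell(v_j)}(v_j)$ belongs to $\Lambda$, and $v_j\notin L(y_j)$. Near $v_{j+1}$, the local leaves of $f(y_j)$ and $y_{j+1}$ both lie just above the leaf through $f(v_j)$ and $v_{j+1}$. They must agree. Otherwise the lower one would cross either the gap of $v_{j+1}$ or the image under $f$ of the gap of $v_j$, and both of these arcs are disjoint from $\Lambda$. Since $d(f(y_j),y_{j+1})\le\delta/2+o(1)$, we get $y_{j+1}\in L_\delta(f(y_j))$ for large $j$. After discarding finitely many terms, $(v_j)$ and $(y_j)$ form a summable pair. This contradicts Proposition \ref{nopair}.
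\end{proof}

\begin{prop}\label{neutral}
The map $f$ is transitive and its center is topologically neutral.
\end{prop}

\begin{proof}
Transitivity holds because $M=\Lambda$ is $u$-minimal. Suppose that the center is not topologically neutral. After possibly inverting $f$, Corollary \ref{nonneutral} gives a return map $T:J\to\operatorname{int}(J)$. It is continuous and injective, so $T^2$ is increasing. If $y$ is an endpoint of $J$, the sequence $T^{2i}(y)$ is strictly monotone, and
\[
\sum_id\bigl(T^{2i}(y),T^{2i+2}(y)\bigr)\le\operatorname{length}(J).
\]
All the maps composing $T$ are Lipschitz. So the chains of $y$ and $T^2(y)$ form a summable pair, contradicting Proposition \ref{nopair}.
\end{proof}

\section{The Center Flow}\label{sec:flow}

In this section $f$ is $C^1$, and we assume that
\begin{equation}\label{standing}
\text{$\Gamma=M$, $f$ is transitive, and the center is topologically neutral.}
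\end{equation}
Let $\psi_t$ be the flow of Theorem \ref{BZ}, running in the positive direction. Flows on $M$ and their lifts to the universal cover $\widetilde M$ are denoted by the same letters.

\subsection{A transverse coordinate}

Short center arcs are transversals. Hence each point $y$ close to a point $x$ can be written in a unique way as
\begin{equation}\label{coordinates}
y=\psi_t(y'),\qquad y'\in L(x),\qquad t\text{ small}.
\end{equation}
Here $t$ and $y'$ depend continuously on $y$, and $t$ tends uniformly to zero with $d(x,y)$.

\begin{lem}\label{preserve}
The flow preserves $W^s$ and $W^u$. For each $\eps>0$ there is $\eps'>0$ such that $\psi_t(W^*_{\eps'}(x))\subset W^*_\eps(\psi_t(x))$ for all $x\in M$, $|t|\le1$ and $*=s,u$.
\end{lem}

\begin{proof}
Suppose that $d(f^n(x),f^n(y))\to0$. For large $n$, write $f^n(y)=\psi_{t_n}(y_n)$ with $y_n\in L(f^n(x))$. Since $f$ commutes with the flow, uniqueness gives $t_{n+1}=t_n$. As $t_n\to0$, we get $t_n=0$, and $y\in W^s(x)$ by \eqref{expansive}. So the stable leaves are exactly the classes of forward asymptotic points, and $\psi_t$ permutes these classes. The same holds for unstable leaves. The last assertion follows from uniform continuity, because a path of small diameter in a leaf of $W^*$ stays in one plaque.
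\end{proof}

\begin{lem}\label{Phi}
Let $\tilde f$ be a lift of $f$. There are a continuous function $\Phi:\widetilde M\to\R$, a non-zero homomorphism $\rho:\pi_1(M)\to\R$, and $\beta\in\R$ such that
\[
\Phi\circ\psi_t=\Phi+t,\qquad\Phi\circ\sigma=\Phi+\rho(\sigma),\qquad\Phi\circ\tilde f=\Phi+\beta
\]
for all $t\in\R$ and all deck transformations $\sigma$. The function $\Phi$ is constant on lifted leaves, and it is strictly increasing along curves positively transverse to $E^{su}$.
\end{lem}

\begin{proof}
Consider the local functions $y\mapsto t$ defined by \eqref{coordinates}. They increase at unit speed along the flow. By Lemma \ref{preserve} and the local product structure, they are locally constant along leaves. Two functions with these properties differ by a locally constant function. So, after adding constants, they glue to a function $\Phi$ on $\widetilde M$. The functions $\Phi\circ\sigma$ and $\Phi\circ\tilde f$ have the same properties, so they differ from $\Phi$ by constants. Since $\Phi$ is unbounded and $M$ is compact, $\rho\ne0$. Finally, $\Phi$ is larger on higher local leaves, which gives the monotonicity.
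\end{proof}

\subsection{A circle with irrational rotation}

In dimension three, compact center leaves are found in \cite{BZ20} by means of 3-manifold topology. We use a closing argument instead.

\begin{prop}\label{circle}
There are a closed orbit $\mathcal C$ of the flow and $n\ge1$ such that $f^n(\mathcal C)=\mathcal C$ and $f^n|\mathcal C$ has irrational rotation number.
\end{prop}

\begin{proof}
\textbf{Step 1: closing.} Fix $t_1\in(0,1)$, a small $\eps>0$, and $\delta>0$ with $20\kappa\|Df^{\pm1}\|\delta<\eps$. Let $x$ have a dense forward orbit. This orbit accumulates on $\psi_{t_1/2}(x)$. So there are arbitrarily large $n$, and $t\in(0,t_1)$, such that $g=\psi_{-t}\circ f^n$ satisfies $g(x)\in L_\delta(x)$. By Lemma \ref{preserve}, if $n$ is large, then for all $y\in M$
\begin{equation}\label{contract}
g(W^s_\eps(y))\subset W^s_\delta(g(y)),\qquad g^{-1}(W^u_\eps(y))\subset W^u_\delta(g^{-1}(y)).
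\end{equation}
The map $y\mapsto W^u_{2\kappa\delta}(g(y))\cap W^s_{2\kappa\delta}(x)$ sends $W^s_\eps(x)$ continuously into $W^s_{\eps/2}(x)$. By Brouwer's theorem it has a fixed point $y$, so that $y\in W^u_{2\kappa\delta}(g(y))$. Then $g^{-1}$ sends $W^u_\eps(g(y))$ into $W^u_{\eps/2}(g(y))$. A second application of Brouwer's theorem shows that $\Fix(g)\ne\emptyset$.

\textbf{Step 2: the fixed set consists of circles.} The set $\Fix(g)$ is compact, and it is invariant under $f$ and under the flow. Two distinct points of it cannot be within stable distance $\eps$. Otherwise, iterating them by $f^{-1}$, we would find two fixed points with stable distance in $(\delta,\eps]$, contrary to \eqref{contract}. The same holds for the unstable distance.

Let $p,q\in\Fix(g)$, with $q\in L(p)$ very close to $p$. The point where the local unstable leaf of $p$ meets the local stable leaf of $q$ is then fixed by $g$, so it equals both $p$ and $q$. By \eqref{coordinates}, the set $\Fix(g)$ therefore coincides, near each of its points, with a single orbit arc. Being compact, it is a finite union of closed orbits. Let $\mathcal C$ be one of them and let $\omega$ be its period. On $\mathcal C$ we have $f^n=\psi_t$, so the rotation number is $t/\omega$.

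\textbf{Step 3: irrationality.} The subgroup $G\subset\R$ generated by $\beta$ and $\rho(\pi_1(M))$ is free abelian of finite rank. Let $|\cdot|_G$ be the $\ell^1$ norm with respect to a basis of $G$. If $\tilde p$ lifts a point of $\mathcal C$, then $\tilde f^n(\tilde p)=\sigma(\psi_t(\tilde p))$ for some deck transformation $\sigma$. Hence $t=n\beta-\rho(\sigma)\in G$, and $|t|_G\ge1$ because $t\neq0$.

We also have $\omega=\rho([\mathcal C])\in G$. Each coordinate of $\rho$ is given by integrating a smooth closed one-form, so $|\omega|_G$ is at most a constant times the length of $\mathcal C$. Orbit segments of a fixed small duration are transversals, so this length is at most a constant times $\omega$. Thus $|\omega|_G\le C\omega$, where $C$ does not depend on $t_1$ or $\mathcal C$.

If $jt=k\omega$ for positive integers $j$ and $k$, then
\[
j\le j\,|t|_G=k\,|\omega|_G\le Ck\omega=Cjt .
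\]
This is impossible if we choose $t_1<1/C$.
\end{proof}

\section{Proof of Theorem \ref{accessible}}\label{sec:acc}

By Proposition \ref{aperiodic}, it suffices to prove the following statement. We approximate $\rho$ by a rational class, as Tischler \cite{Tis70} did for closed one-forms and Plante \cite{Pla72} did for Anosov flows.

\begin{prop}\label{fibration}
Assume \eqref{standing}. Then $M$ fibers over the circle with a connected fiber $\Sigma$ that carries an Anosov diffeomorphism with stable and unstable dimensions $\dim E^s$ and $\dim E^u$. If $\rho(\pi_1(M))$ is not cyclic, this diffeomorphism fixes a non-zero class in $H^1(\Sigma;\R)$.
\end{prop}

\begin{proof}
\textbf{Step 1: a quadratic form.} For $v=v^s+v^u+aX$, put $Q(v)=\|v^u\|^2-\|v^s\|^2$. For $v\in E^{su}$ and $n\ge1$,
\[
Q(Df^nv)-Q(v)\ge\tfrac12(1-\lambda^2)\|Df^nv\|^2 .
\]
Choose $\eta>0$ such that $|Q(DX_sw)-Q(w)|\le\frac14(1-\lambda^2)\|w\|^2$ for $|s|\le\eta$. Then
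\begin{equation}\label{cone}
Q(DX_sDf^nv)>Q(v)\qquad(|s|\le\eta)
\end{equation}
for all $n\ge1$ and all non-zero $v\in E^{su}$.

The positive function $\Phi\circ X_\eta-\Phi$ descends to $M$. Let $5b$ be its minimum. Since $\rho\ne0$, some multiple $n\beta$ with $n\ge1$ is at distance less than $b$ from $\rho(\pi_1(M))$. So $f^n$ has a lift $F$ with $|\Phi\circ F-\Phi|<b$. Fix this $n$. Choose $\eps>0$ so that every hyperplane $H$ within angle $2\eps$ of $E^{su}$ has three properties: \eqref{cone} holds on $H\setminus\{0\}$, the form $Q|H$ is non-degenerate with the signature of $Q|E^{su}$, and $Df^n(H)$ is transverse to $X$.

\textbf{Step 2: a smooth fibration.} Take smooth vector fields $Y_1,\dots,Y_N$ spanning $TM$. For $v\in\R^N$, let $e_v$ be the composition of their flows at times $v_1,\dots,v_N$. Let $\chi$ be a smooth probability density supported near $0\in\R^N$, let $\zeta>0$ be small, and put
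\[
\Phi_0=\int\Phi\circ e_v\;\chi(v)\,dv,\qquad\Phi_1=\frac1\zeta\int_0^\zeta\Phi_0\circ X_s\,ds .
\]
These functions are smooth, because $v\mapsto e_v(x)$ is a submersion near $0$, and they transform like $\Phi$ under deck transformations. If $\zeta$ and the support of $\chi$ are small enough, the monotonicity in Lemma \ref{Phi} gives two facts. First, $d\Phi_1(X)=(\Phi_0\circ X_\zeta-\Phi_0)/\zeta>0$. Second, $d\Phi_1(w)\ge0$ for each vector $w$ on the positive side of $E^{su}$ at angle at least $\eps$ from it. Hence $\ker d\Phi_1$ is within angle $\eps$ of $E^{su}$. We may also assume $|\Phi_1-\Phi|<b$, so that
\begin{equation}\label{margins}
|\Phi_1\circ F-\Phi_1|<3b<\Phi_1\circ X_\eta-\Phi_1 .
\end{equation}

Let $a_1,\dots,a_k$ be a basis of $\rho(\pi_1(M))$, and write $\rho=\sum a_i\rho_i$ with linearly independent homomorphisms $\rho_i:\pi_1(M)\to\Z$. Lemma \ref{Phi} gives $\rho\circ f_*=\rho$, and so $\rho_i\circ f_*=\rho_i$. Choose smooth functions $\Psi_i$ on $\widetilde M$ with $\Psi_i\circ\sigma=\Psi_i+\rho_i(\sigma)$. Then $d\Psi_i$, $\Psi_i\circ F-\Psi_i$ and $\Psi_i\circ X_\eta-\Psi_i$ descend to $M$ and are bounded. Take rational numbers $a_i'$ close to $a_i$, and put
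\[
\Phi_2=\Phi_1+\sum_i(a_i'-a_i)\Psi_i .
\]
By compactness, $\Phi_2$ also satisfies \eqref{margins} and $d\Phi_2(X)>0$, and $\ker d\Phi_2$ is within angle $2\eps$ of $E^{su}$. Its periods form a cyclic group. Modulo this group, $\Phi_2$ defines a fibration of $M$ over the circle with connected fibers. Let $\Sigma$ be a fiber.

\textbf{Step 3: the Anosov diffeomorphism.} By \eqref{margins}, for each $x\in\widetilde M$ there is a unique $s(x)\in(-\eta,\eta)$ with $\Phi_2(X_{s(x)}(F(x)))=\Phi_2(x)$. The function $s$ is $C^1$, and it descends to $M$ because the $\rho_i$ are invariant. Thus $g(x)=X_{s(x)}(f^n(x))$ defines a $C^1$ map of $M$ that is homotopic to $f^n$ and preserves every fiber.

For $v\in T\Sigma$, the vector $Dg\,v$ differs from $DX_sDf^nv$ by a multiple of $X$. By the choice of $\eps$, the map $g|\Sigma$ is a local diffeomorphism, hence a covering. The automorphism of $\pi_1(M)$ induced by $g$ commutes with the projection to $\pi_1(\mathbb S^1)$, so it maps the kernel $\pi_1(\Sigma)$ onto itself. Hence $g|\Sigma$ is a diffeomorphism. Since $Q$ ignores multiples of $X$, \eqref{cone} gives $Q(Dg\,v)>Q(v)$ for non-zero $v\in T\Sigma$. A diffeomorphism that strictly increases a continuous non-degenerate quadratic form is Anosov, with dimensions given by the signature \cite{Lew80}.

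Finally, the real homomorphisms that vanish on $\pi_1(\Sigma)$ form a line. If $k\ge2$, some $\rho_i$ therefore restricts to a non-zero class on $\Sigma$, and $g$ fixes this class.
\end{proof}

\section{Ergodicity}\label{sec:erg}

The absence of horseshoes enters the proof of Theorem \ref{main} only through Proposition \ref{zero}. We state the remaining step separately.

\begin{thm}\label{criterion}
Let $f$ be $C^2$ and conservative. Suppose that some minimal $su$-set $\Lambda$ has zero center exponents and contains no periodic compact leaf. Then $\Lambda=M$ and $f$ is ergodic.
\end{thm}

\begin{proof}
By Propositions \ref{nogaps} and \ref{neutral}, $\Lambda=M$ and \eqref{standing} holds. Let $\mathcal C$ and $n$ be given by Proposition \ref{circle}. By Theorem \ref{plaques}(2), $f^n|\mathcal C$ is a $C^2$ circle diffeomorphism. By Theorem \ref{herman}, it is ergodic for arc length.

Let $A$ be an invariant measurable set. The Borel sets $A^*$ and $(M\setminus A)^*$ are disjoint and invariant, and they are $su$-saturated by Theorem \ref{hopf}. At least one of them, say $A^*$, meets $\mathcal C$ in a set of length zero. Let $U$ be a small open flow box of $X$ around a point of $\mathcal C$. The intersection of $A^*$ with an orbit segment in $U$ is the image of a subset of $A^*\cap\mathcal C$ under a projection along local leaves. It has length zero by Lemma \ref{lipschitz}. By Fubini's theorem, $\vol(A\cap U)=0$, so $U$ contains no density point of $A$.

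The closure of $A^*$ is thus a proper compact invariant $su$-saturated subset of $M$. Since $M$ is a minimal $su$-set, $A^*$ is empty, and $\vol(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is accessible, it is ergodic by Theorem \ref{hopf}. Otherwise $\Gamma\ne\emptyset$, and Zorn's lemma provides a minimal $su$-set $\Lambda$. If $f$ has no periodic compact leaf, then $\Lambda$ has zero center exponents by Proposition \ref{zero}, and $f$ is ergodic by Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
By Theorem \ref{hopf}, we may assume that $f$ is not accessible. A conservative map satisfies $NW(f)=M$, so \eqref{standing} holds by Proposition \ref{aperiodic}. Let $G_0=\rho(\pi_1(M))$.

Suppose that $G_0$ is cyclic. Then $\Phi$ descends to a map $\varphi$ from $M$ to the circle $\R/G_0$. The flow $\psi_t$ makes $\varphi$ a fiber bundle. It is onto on fundamental groups, so its fibers are connected, and by \eqref{coordinates} each fiber is a single leaf. The map $\varphi$ semiconjugates $f$ to the rotation by $\beta$, which is irrational because $f$ is transitive. By unique ergodicity, $\varphi$ sends the normalized volume to Lebesgue measure. If $A$ is invariant, Theorem \ref{hopf} gives $A^*=\varphi^{-1}(B)$ for a Borel set $B$ invariant under the rotation. So $B$, and hence $A$, is null or conull. Thus $f$ is ergodic.

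If $G_0$ is not cyclic, Proposition \ref{fibration} provides an Anosov diffeomorphism that fixes a non-zero class in $H^1(\Sigma;\R)$. When $\dim E^s=1$ or $\dim E^u=1$, it is topologically conjugate to a hyperbolic toral automorphism \cite{Fra70,New70}. Such an automorphism fixes no non-zero class in $H^1$, so this case does not occur.
\end{proof}

\end{document}
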